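# Isomorphism of Grammar-Compressed Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A straight-line graph grammar describes one graph by a sequence of non-recursive definitions, and may be exponentially smaller than that graph. For words and for unordered trees, isomorphism under such compression is decidable in polynomial time. For graphs the question was raised by Lohrey, Maneth, and Peternek in 2015. Decompression places it in EXPTIME.

We show that the problem is PSPACE-complete for both standard kinds of context-free graph grammar, hyperedge replacement and vertex replacement. So is the existence of a non-trivial automorphism, and both lower bounds hold for graphs of tree-width three. The upper bound assigns to a graph a type, a nested multiset of quadratic depth, which determines it up to isomorphism. If hyperedges must be attached to distinct vertices, the upper bound stands, and we prove hardness for the exact counting class $\mathsf{C_=P}$.

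## 1 Introduction

Straight-line graph grammars describe large graphs by naming their repeated parts. They were introduced as *hierarchical definitions*, to model circuit designs in which a cell is built from copies of earlier cells [13, 14], and are now also used for data compression [18]. This paper determines the complexity of deciding whether two such descriptions give isomorphic graphs.

The effect of compression depends on the problem. Connectivity stays in polynomial time [14], while other problems become much harder, in a way that their uncompressed complexity does not predict [13]. Equality of compressed words is in polynomial time [19], and was recently placed in NC [17]. Lohrey, Maneth, and Peternek [16] proved that isomorphism of unordered trees given by linear straight-line grammars is in polynomial time, and asked about hierarchically defined graphs. That problem is clearly as hard as ordinary graph isomorphism. Applying Babai's algorithm [1] to the decompressed graphs solves it in exponential time.

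There are two standard notions of context-free graph grammar [4]. *Hyperedge replacement* (HR) glues a cell to its surroundings along a list of vertices [2, 9], and corresponds to tree-width. *Vertex replacement* (VR) adds edges between classes of labelled vertices, and corresponds to clique-width [5]. In general HR grammars a vertex may occur more than once in the list, just as two pins of a circuit component may be tied to the same wire. Grammars that exclude this are *repetition-free*, which is the convention of [13, 14].

The results are as follows. Theorem 11 places isomorphism in PSPACE for all these grammars. Theorem 16 shows that it is PSPACE-complete for HR and for VR, as is the existence of a non-trivial automorphism. For repetition-free HR grammars, Theorem 17 gives $\mathsf{C_=P}$-hardness, so that the problem is outside the polynomial hierarchy unless the hierarchy collapses. In this last case the bounds do not meet, and the exact complexity remains open.

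The upper bound uses the types of first-order logic with counting [3, 10]. That types of small depth identify a decomposable graph is due to Grohe and Verbitsky for tree-width [8], and their result already yields the HR case of our upper bound. For rank-width, Grohe and Neuen [7] introduced the idea of naming a few vertices on each side of a cut, and Levet, Rombach, and Sieger [15] obtained logarithmic depth at fixed width. Here the width is part of the input. We give a direct proof of a bound that is polynomial in the width, based on the strongly connected components of a relation defined by the named vertices.

The PSPACE lower bound adapts the reduction of [16] for non-linear tree grammars, whose gadgets come from the study of tree isomorphism [11]. We replace its substitutions by permutations, which graph grammars can express, and arrange that the graphs are rigid. Routine inductions are collected in the Appendix.

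## 2 Graph Programs

This section defines the two kinds of grammar, a decomposition property that they share, and the types.

Graphs are finite, undirected, and simple. A *coloured* graph has an arbitrary object attached to each vertex, and its isomorphisms must preserve these. We write $G[X]$ for the subgraph induced on $X$, and $e(u,v)\in\{0,1\}$ for adjacency. A straight-line grammar will be called a *program*.

**Definition 1 (HR programs).** An *HR program* is a sequence of *cells*. A cell has a list of *pins* and a set of *inner vertices*, together its *vertices*. It also has a set of edges between its vertices, and a list of *calls* $B(v_1,\dots,v_l)$, where $B$ is an earlier cell with $l$ pins and the $v_i$ are vertices of the calling cell. The last cell has no pins. The program is *repetition-free* if the arguments of each call are distinct.

The graph of a program is obtained by expanding all calls. Formally, an *instance* is a sequence of calls, the first taken from the last cell and each further one from the cell just called. The empty sequence is the instance of the last cell. The vertices of the graph are the pairs of an instance and an inner vertex of its cell. Within an instance, an inner vertex *denotes* this pair, and a pin denotes what the corresponding argument denotes in the parent instance. Two distinct vertices are adjacent if, in some instance, they are denoted by the ends of an edge.

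**Definition 2 (VR programs).** A *VR program* has a finite set of *labels* and a sequence of definitions of the forms

$$A=\bullet_i\qquad A=B\oplus C\qquad A=\rho(B)\qquad A=\eta_{ij}(B)$$

where $B$ and $C$ are defined earlier. These denote, respectively, a single vertex with label $i$, a disjoint union, a relabelling by a function $\rho$ on labels, and the addition of all edges between the labels $i\neq j$. The graph of the program is that of its last definition, with the labels removed.

The *size* $n$ of a program is its length when written out, including its lists of vertices and labels.

**Proposition 3 (Access).** The vertices of the graph of a program have names of polynomial length. Whether a string names a vertex, and whether two vertices are adjacent, can be decided in polynomial space.

The only other property of programs needed for the upper bound is that their graphs can be divided along simple cuts in few rounds.

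**Definition 4 (Splitting).** Let $k\geq1$. A graph with at most one vertex is *$(k,m)$-splittable* for every $m\geq0$. A graph $G$ is *$(k,m+1)$-splittable* if its vertices can be partitioned into sets $X$ and $Y$, possibly empty, such that

1. the vertices of $X$ have at most $k$ different neighbourhoods in $Y$, and
2. $G[X]$ and $G[Y]$ are $(k,m)$-splittable.

A $(k,m)$-splittable graph has at most $2^m$ vertices and is also $(k,m+1)$-splittable. Its induced subgraphs are $(k,m)$-splittable, by restricting the partitions. The first condition is one-sided: the vertices of $Y$ may have exponentially many neighbourhoods in $X$.

**Proposition 5 (Programs split).** The graph of an HR or VR program of size $n$ is $(n+1,n)$-splittable.

The type of a tuple of vertices records the ways of extending it, each with its multiplicity.

**Definition 6 (Types).** Let $\bar a$ be a tuple of vertices of a coloured graph $G$. Its *type* $\tau_0(\bar a)$ of depth zero consists of the colours of its entries and the equalities and adjacencies between them. Further,

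$$\tau_{q+1}(\bar a)\;=\;\big(\,\tau_0(\bar a)\,,\;[\,\tau_q(\bar a v)\mid v\in G\,]\,\big)$$

where square brackets denote a multiset. The type $\tau_q(G)$ is that of the empty tuple.

Isomorphic graphs have the same types. We will say that a type *determines* an object if the object is a function of that type, by a function that does not depend on the graph.

## 3 Completeness

This section will show that a splittable graph is identified by a type of small depth. We begin with three standard properties of types.

**Lemma 7 (Projection, extension, reachability).**

1. The type $\tau_q(\bar a)$ determines $\tau_p(\bar c)$, where $p\leq q$ and $\bar c$ lists the entries of $\bar a$ at any given sequence of positions.
2. If $\tau_{q+l}(G)=\tau_{q+l}(H)$, then for each tuple $\bar a$ in $G$ of length at most $l$ there is a tuple $\bar b$ in $H$ with $\tau_q(\bar a)=\tau_q(\bar b)$.
3. If a relation $u\to v$ is determined by $\tau_0(\bar auv)$, then $\tau_j(\bar auv)$ determines whether $u$ reaches $v$ in at most $2^j$ steps.

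Types also pass to subgraphs that are defined by types. Let $\delta$ be a partial function from types of depth $t$ to colours. The *derived graph* $G^\delta_{\bar a}$ is induced on the vertices $v$ for which $\delta(\tau_t(\bar av))$ is defined, and has this value as the colour of $v$.

**Lemma 8 (Derived graphs).** For fixed $\delta$, the type $\tau_{q+t}(\bar a)$ determines $\tau_q(G^\delta_{\bar a})$.

The difficulty in the following proof is that the partition into $X$ and $Y$ need not be definable, even after naming some vertices. We define a finer partition instead, whose parts can be matched independently of each other.

**Theorem 9 (Types identify splittable graphs).** Let $G$ and $H$ be coloured graphs, where $G$ is $(k,m)$-splittable, and let

$$q(m)=1+m(2k+m+2).$$

If $\tau_{q(m)}(G)=\tau_{q(m)}(H)$ then $G\cong H$.

*Proof.* By induction on $m$. Since $\tau_1(G)=\tau_1(H)$, both graphs have the same multiset of colours. This settles the case where $G$ has at most one vertex. Otherwise $m\geq1$, and both graphs have at most $2^m$ vertices. Let $X,Y$ be a partition of $G$ as in Definition 4. If $X$ is empty the inductive hypothesis applies directly, so assume that it is not.

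**Naming the cut.** Choose $x_1,\dots,x_l\in X$, with $l\leq k$, to represent the different neighbourhoods in $Y$. Choose a tuple $\bar y$ of fewer than $l$ vertices of $Y$ on which these neighbourhoods already differ. It exists because, as long as two of them agree on the chosen vertices, one further vertex increases the number of classes.

Let $\bar a=x_1\dots x_l\,\bar y$ and $p=q(m-1)$. Since $q(m)\geq p+m+2+2k$, Lemma 7 gives a tuple $\bar b$ in $H$ with

$$\tau_{p+m+2}(\bar a)=\tau_{p+m+2}(\bar b).\tag{1}$$

The definitions that follow are made in $G$ from $\bar a$, and in the same way in $H$ from $\bar b$.

For a vertex $u$, let $i(u)$ be the least $i$ such that $u$ and $x_i$ have the same adjacencies to $\bar y$, or $1$ if there is none. For $u\neq v$ define

$$u\to v\quad\iff\quad e(u,v)\neq e(x_{i(u)},v).$$

This relation is determined by $\tau_0(\bar auv)$. Call its strongly connected components *blocks*. If $u\in X$, then $x_{i(u)}$ has the same neighbourhood in $Y$ as $u$, so there is no arrow from $X$ to $Y$. Each block of $G$ therefore lies within $X$ or within $Y$, and induces a $(k,m-1)$-splittable graph.

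**Edges between blocks.** Let $r(u)$ be the number of vertices reachable from $u$, including $u$. By Lemma 7, reachability is determined by $\tau_m(\bar auv)$. Hence $r(u)$ is determined by

$$c(u)=\tau_{m+1}(\bar au).$$

Suppose that $u$ and $v$ lie in different blocks. If $u\to v$, then $u$ reaches everything that $v$ reaches, while $v$ does not reach $u$, so $r(u)>r(v)$. For vertices in different blocks we thus have

$$r(u)\leq r(v)\quad\Longrightarrow\quad e(u,v)=e(x_{i(u)},v).\tag{2}$$

This argument does not use the partition, and holds in $H$ as well. Since adjacency is symmetric, (2) expresses $e(u,v)$ as a function of $c(u)$ and $c(v)$, the same function in both graphs.

**Matching the blocks.** For a vertex $w$, let $C(w)$ be the graph induced on its block, coloured by $c$. Both the membership of a vertex $v$ and its colour are determined by $\tau_{m+1}(\bar awv)$. So $C(w)$ is a derived graph, and by Lemma 8 the type $\tau_{p+m+1}(\bar aw)$ determines $\tau_p(C(w))$.

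By (1) there is then a bijection $w\mapsto w'$ from $G$ to $H$ with $\tau_p(C(w))=\tau_p(C(w'))$. The inductive hypothesis gives $C(w)\cong C(w')$. It follows that for each coloured graph $K$, the same number of vertices of $G$ and of $H$ lie in blocks isomorphic to $K$. Dividing by the size of $K$, both graphs have the same number of such blocks.

Match the blocks accordingly, and choose an isomorphism for each matched pair. Their union is a bijection from $G$ to $H$. It preserves $c$, and with it the original colours. It preserves adjacency within blocks by construction, and between blocks by (2). ∎

## 4 Polynomial Space

The types of a compressed graph are too large to write down, but they can be compared without being constructed.

**Lemma 10 (Comparing types).** Let $G$ and $H$ be given by programs, with colours computable in polynomial space. Whether $\tau_q(G)=\tau_q(H)$ can be decided in space polynomial in $q$ and the size of the input.

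*Proof.* We describe a recursive test for $\tau_j(\bar a)=\tau_j(\bar b)$, where each tuple may lie in either graph. First compare the types of depth zero, using Proposition 3.

If $j>0$, run through each tuple $\bar c$ that extends $\bar a$ or $\bar b$ by one vertex. Count the vertices $u$ with $\tau_{j-1}(\bar au)=\tau_{j-1}(\bar c)$, and the vertices $v$ with $\tau_{j-1}(\bar bv)=\tau_{j-1}(\bar c)$, by recursive calls. The two multisets of Definition 6 are equal exactly when these counts agree for every $\bar c$.

The recursion has depth $q$. Each level stores a constant number of tuples, of at most $q$ names each, and two counters of polynomial length. ∎

**Theorem 11 (Upper bound).** For graphs given by HR or VR programs, isomorphism and the existence of a non-trivial automorphism are in PSPACE.

*Proof.* Let $n$ bound the sizes of the programs. By Proposition 5 and Theorem 9, two such graphs, with any colourings, are isomorphic if and only if their types of depth $1+n(3n+4)$ agree. Lemma 10 decides this.

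For automorphisms, run through all pairs of vertices $u\neq v$, and compare the graph in which only $u$ is coloured with the graph in which only $v$ is. ∎

## 5 Hardness

This section will reduce the truth of quantified Boolean formulas, which is PSPACE-complete [21], to both problems. The reduction passes through circuits and then through terms.

A *flip circuit* is a sequence of gates, each computing a Boolean function of an assignment $\alpha\in\{0,1\}^d$. A gate is a variable $x_i$, or $\mathsf{nand}(g,h)$, or $\mathsf{flip}_i(g)$, where $g$ and $h$ are earlier gates. The last evaluates $g$ at $\alpha$ with its $i$-th bit inverted. Quantifiers are expressed by

$$\forall x_i.\,g\;=\;g\wedge\mathsf{flip}_i(g)\qquad\qquad \exists x_i.\,g\;=\;g\vee\mathsf{flip}_i(g)$$

with a constant number of gates each. It is therefore PSPACE-hard to evaluate a flip circuit at the zero assignment $\bar0$.

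**Definition 12 (Terms and term programs).** *Terms* are given by the grammar

$$T,U\;::=\;0\;\mid\;1\;\mid\;\langle T,U\rangle\;\mid\;[T,U].$$

Equivalence $T\sim U$ is the congruence generated by $[T,U]\sim[U,T]$. A term is *rigid* if it has no subterm $[T,U]$ with $T\sim U$.

A *term program* is a sequence of definitions, each of the form $0$, $1$, $x_i$, $\langle B,C\rangle$, $[B,C]$, or $\mathsf{flip}_i(B)$, for earlier $B$ and $C$. A definition $A$ denotes a term $A(\alpha)$ for each assignment $\alpha$. The variable $x_i$ denotes $\alpha_i$, and $\mathsf{flip}_i$ inverts that bit as before.

Truth will be represented by equivalence of two terms. Representing falsehood as well allows every disjunction to be made exclusive, which keeps the terms rigid.

**Lemma 13 (From circuits to terms).** From a flip circuit one can compute in polynomial time a term program with definitions $T^s_g$ and $U^s_g$, for each gate $g$ and each $s\in\{0,1\}$, such that for all $\alpha$ the terms $T^s_g(\alpha)$ and $U^s_g(\alpha)$ are rigid and

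$$T^s_g(\alpha)\sim U^s_g(\alpha)\quad\iff\quad g(\alpha)=s.$$

*Proof.* By induction on the circuit, adding a constant number of definitions per gate. For the gate $x_i$, let $T^s=x_i$ and $U^s=s$. For $\mathsf{flip}_i(g)$, apply $\mathsf{flip}_i$ to the four definitions for $g$.

For $\mathsf{nand}(g,h)$, the value is $0$ exactly when $g$ and $h$ are both $1$, so let

$$T^0=\langle T^1_g,T^1_h\rangle\qquad U^0=\langle U^1_g,U^1_h\rangle.$$

For the value $1$, put

$$P=T^0_g\qquad P'=U^0_g\qquad Q=\langle T^1_g,T^0_h\rangle\qquad Q'=\langle U^1_g,U^0_h\rangle.$$

At a given assignment, $P\sim P'$ says that $g=0$, and $Q\sim Q'$ says that $g=1$ and $h=0$. At most one of these holds, and one holds exactly when the gate has value $1$. Let

$$T^1=[\,\langle P,Q\rangle,\langle P',Q'\rangle\,]\qquad U^1=[\,\langle P,Q'\rangle,\langle P',Q\rangle\,].$$

Matching the members in order requires $Q\sim Q'$, and matching them crosswise requires $P\sim P'$. So $T^1\sim U^1$ exactly when the gate has value $1$. The two members of $T^1$, or of $U^1$, are equivalent only if both conditions hold, so the terms are rigid. ∎

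To pass to uncoloured graphs we use *tails*. Take a graph of minimum degree at least two, the *core*, and attach to each vertex one pendant path, possibly of length zero. Repeatedly deleting vertices of degree one recovers the core. Isomorphisms between two such graphs thus correspond bijectively to the isomorphisms of their cores that preserve the lengths of tails.

**Definition 14 (The graph of a term).** The core of $\Gamma(T)$ consists of the syntax tree of $T$, two vertices $z_0$ and $z_1$ that form a triangle with the root, and a further vertex for each leaf, its *tip*. The tip of a leaf $b$ is adjacent to that leaf and to $z_b$. The tails have the following lengths.

| Vertex | Tail |
|---|---|
| $z_0$, $z_1$, the root | 1, 2, 3 |
| first and second child of $\langle-,-\rangle$ | 4, 5 |
| either child of $[-,-]$ | 6 |
| a tip | 7 |

An isomorphism between such graphs must preserve $z_0$, $z_1$, and the root. It is then an isomorphism of syntax trees that preserves the values of leaves, the two constructors, and the order within pairs. Hence $\Gamma(T)\cong\Gamma(U)$ if and only if $T\sim U$, and $\Gamma(T)$ has no non-trivial automorphism when $T$ is rigid. The graph is connected. Deleting $z_0$ and $z_1$ leaves a forest, so its tree-width is at most three.

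**Lemma 15 (From terms to graphs).** From a definition $A$ in a term program one can compute in polynomial time an HR program and a VR program for $\Gamma(A(\bar0))$. The HR program has repeated arguments in only one call.

*Proof.* For HR, each definition becomes a cell with pins

$$r,\ z_0,\ z_1,\ x_1,\ \bar x_1,\ \dots,\ x_d,\ \bar x_d.$$

The invariant is the following: if every $x_i$ denotes $z_{\alpha_i}$ and every $\bar x_i$ denotes $z_{1-\alpha_i}$, then the cell of $B$ generates the part of $\Gamma(B(\alpha))$ below the root $r$.

- **Leaf case.** For a constant $b$ or a variable $x_i$, create a tip with its tail. Make it adjacent to $r$, and to the pin $z_b$ or $x_i$ respectively.
- **Binary case.** For $\langle B,C\rangle$ or $[B,C]$, create two neighbours of $r$ with the appropriate tails. Call $B$ and $C$ with these as their roots, passing on the other pins.
- **Flip case.** For $\mathsf{flip}_i(B)$, call $B$ with $x_i$ and $\bar x_i$ exchanged.

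Each case preserves the invariant, and its calls have distinct arguments. The last cell creates the triangle $r,z_0,z_1$ with its tails, and calls $A(r,z_0,z_1,z_0,z_1,\dots,z_0,z_1)$.

For VR, use the same pin names as labels, with an inactive label and a constant number of auxiliary labels. Each definition generates its syntax tree with the tips, and all their tails except that of the root. The root is the only vertex labelled $r$. A tip is labelled by the pin to which it is to be joined, and all other vertices are inactive.

The leaf case is a fixed graph. In the binary case, give the two old roots separate auxiliary labels and take the union with a new root and two new tails. Then add the finitely many missing edges and make the auxiliary labels inactive. The flip case exchanges the labels $x_i$ and $\bar x_i$. Finally, add the triangle and its tails, join the tips labelled $z_0$ or $x_i$ to the vertex $z_0$, and join those labelled $z_1$ or $\bar x_i$ to the vertex $z_1$. ∎

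We can now state the main theorem.

**Theorem 16 (PSPACE-completeness).** For graphs given by HR programs, and for graphs given by VR programs, the following problems are PSPACE-complete:

1. whether two graphs are isomorphic;
2. whether a graph has a non-trivial automorphism.

Both are PSPACE-hard already for graphs of tree-width at most three.

*Proof.* Membership is Theorem 11. For hardness, let $g$ be the output gate of a flip circuit. By Lemmas 13 and 15 we can compute programs of either kind for

$$G=\Gamma(T^1_g(\bar0))\qquad H=\Gamma(U^1_g(\bar0)).$$

These graphs are isomorphic exactly when $g(\bar0)=1$. They are connected and have no non-trivial automorphisms, so their disjoint union has one exactly when $G\cong H$. A program for the union takes one further cell or definition. ∎

## 6 Repetition-Free Programs

The single repetition in Lemma 15 is what lets a variable be compared with a constant. When all pins denote distinct vertices, a tip joined to $x_i$ never has the same attachment as a tip joined to $z_s$, and the reduction fails. This section will give a different one, which uses the multiplicities with which vertices are generated.

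It is complete for $\mathsf{C_=P}$ to decide whether a 3-CNF formula has exactly $t$ satisfying assignments, with $t$ in binary [20, 22]. We will compute this number by cancellation between signed multiplicities. The idea is that of the exact quantum acceptance problem of Fenner, Green, Homer, and Pruim [6], with permutations of pins in place of quantum gates.

**Theorem 17 (Hardness without repetition).** Isomorphism of graphs given by repetition-free HR programs is $\mathsf{C_=P}$-hard.

*Proof.* Let $\varphi$ have $d\geq2$ variables and $c$ clauses of three literals each.

**Cells as vectors.** Take $4d$ *hubs* $(i,b,\sigma)$, where $1\leq i\leq d$, $b\in\{0,1\}$, and $\sigma\in\{+,-\}$. A *spoke* is a vertex whose neighbours are one hub for each $i$. Its neighbourhood is thus an element of $\Omega=(\{0,1\}\times\{+,-\})^d$. A cell that has the hubs as its pins, and generates only spokes, gives a vector in $\mathbb N^\Omega$ by counting the spokes with each neighbourhood. A pair of such cells *represents* the difference of their vectors.

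Let $\pi$ be a permutation of the hubs that preserves $i$. It acts linearly on $\mathbb Z^\Omega$, and this action is realised by a call with its arguments permuted by $\pi$. Two calls in one cell give a sum, and exchanging the cells of a pair gives a negation. So from representations of $v$ and $w$, two further repetition-free cells represent $v+\pi w$, or $v-\pi w$.

**The operators.** Write $\mathbb Z^\Omega$ as a tensor product of $d$ copies of $\mathbb Z^4$, each with basis $f_{b\sigma}$. For an assignment $\alpha$ let

$$v_\alpha=\bigotimes_{i=1}^d\,(f_{\alpha_i+}-f_{\alpha_i-})\qquad\qquad u=\sum_\alpha v_\alpha.$$

The $v_\alpha$ are non-zero and have disjoint supports, so $u\neq0$. We use three permutations for each $i$:

- $S_i$ exchanges $(i,0,+)$ and $(i,0,-)$;
- $Z_i$ exchanges $(i,1,+)$ and $(i,1,-)$;
- $X_i$ exchanges $(i,0,\sigma)$ and $(i,1,\sigma)$, for both signs $\sigma$.

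Applying $\prod_i(1-S_i)$ to the single spoke $f_{0+}\otimes\dots\otimes f_{0+}$ gives $v_{\bar0}$. We have $Z_iv_\alpha=(-1)^{\alpha_i}v_\alpha$, while $X_i$ inverts the $i$-th bit of the index $\alpha$. Hence $J=\prod_i(1+X_i)$ sends every $v_\alpha$ to $u$.

Consider a clause whose three literals are false when $\alpha_{i_j}=b_j$, for $j=1,2,3$ respectively. The operator

$$8-\prod_{j=1}^3\big(1+(-1)^{b_j}Z_{i_j}\big)$$

multiplies $v_\alpha$ by $8$ if $\alpha$ satisfies the clause, and by $0$ otherwise. Let $D$ be the product of these operators over all clauses. Writing $\#\varphi$ for the number of satisfying assignments,

$$JDu-8^c\,t\,u\;=\;8^c\,(\#\varphi-t)\,u.\tag{3}$$

Start from the single spoke, apply the factors above one at a time, and form scalar multiples by doubling and adding. This gives a program of polynomial size with a pair of cells $(A^+,A^-)$ that represents the vector (3).

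**The graphs.** Define $G^+$ and $G^-$ by a last cell that creates the hubs, joins them in a cycle, gives them tails of lengths $1,\dots,4d$, and calls $A^+$ or $A^-$ respectively. Spokes have no tails. An isomorphism must fix every hub, so one exists exactly when both graphs have the same number of spokes with each neighbourhood. This says that (3) is zero, which holds exactly when $\#\varphi=t$. ∎

**Corollary 18.** Isomorphism for repetition-free HR programs is coNP-hard, and is not in the polynomial hierarchy unless that hierarchy collapses.

*Proof.* The case $t=0$ is unsatisfiability. Further, a non-deterministic machine with an oracle for the problem can guess the value of $\#\varphi$ and verify it, so it decides every language in $\mathsf P^{\#\mathsf P}$. By Toda's theorem this class contains the polynomial hierarchy [12]. Membership of the problem in $\Sigma^p_j$ would thus collapse the hierarchy to $\Sigma^p_{j+1}$. ∎

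## 7 Conclusion

Isomorphism of grammar-compressed graphs is PSPACE-complete, for hyperedge replacement as well as for vertex replacement. This separates graphs from words and from trees given by linear grammars, where the problem is in polynomial time, unless P = PSPACE.

The upper bound needs little of the grammars. It uses shallow splitting for only one of the two graphs, so the other may be given by an arbitrary Boolean circuit for its adjacency relation. The lower bound is more sensitive to the formalism. One call with repeated arguments suffices for PSPACE-hardness, while without repetition we have placed the problem only between $\mathsf{C_=P}$ and PSPACE.

## A Proofs for Section 2: Graph Programs

**Proposition 3 (Access).**

*Proof.* In an HR program of size $n$, an instance is a sequence of at most $n$ calls. A vertex is named by its instance and its inner vertex. The vertex denoted by a pin is found by following arguments towards the last cell. To decide adjacency, run through all instances and all edges of their cells.

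For a VR program, unfold the definitions into an expression tree of depth at most $n$. The vertices are its leaves, named by their paths. The label of a vertex at any ancestor is found by following its path. Two vertices are adjacent exactly when some common ancestor is an operation $\eta_{ij}$ at which their labels are $i$ and $j$, in either order. ∎

**Proposition 5 (Programs split).**

*Proof.* All induced subgraphs below are taken in the final graph $G$.

**VR case.** Consider a union in the expression tree, with sets of leaves $X$ and $Y$ below its two children. Edges between $X$ and $Y$ are added only above the union. Two vertices of $X$ with the same label at the union have the same label at every ancestor, and hence the same neighbours in $Y$. So $X$ has at most $n$ neighbourhoods in $Y$. The statement follows by induction on the tree, whose depth is at most $n$.

**HR case.** For an instance $I$, let $V_I$ consist of the vertices belonging to $I$ and its descendants. For a cell $A$, let $s(A)$ be its number of inner vertices and calls, and let $h(A)$ be the sum of $s$ over all earlier cells. We show by induction on $A$ that $G[V_I]$ is $(n+1,\,h(A)+s(A))$-splittable for every instance $I$ of $A$.

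The set $V_I$ is a disjoint union of $s(A)$ parts: a singleton for each inner vertex, and a set $V_J$ for each child instance $J$. Each part is $(n+1,h(A))$-splittable by the inductive hypothesis. Split them off one at a time.

For a singleton, take it as $X$, so that there is one neighbourhood. For $V_J$, take it as $Y$. An edge with an end in $V_J$ comes from $J$ or one of its descendants. If its other end is outside $V_J$, that end is denoted by a pin of $J$. So at most $n$ vertices of $X$ have any neighbour in $Y$, and there are at most $n+1$ neighbourhoods.

This takes at most $s(A)$ further rounds. For the last cell, $h(A)+s(A)\leq n$. ∎

## B Proofs for Section 3: Completeness

**Lemma 7 (Projection, extension, reachability).**

*Proof.*

1. By induction on $p$. The type $\tau_0(\bar c)$ can be read from $\tau_0(\bar a)$, which is part of $\tau_q(\bar a)$. For $p>0$, the inductive hypothesis gives a function that sends $\tau_{q-1}(\bar av)$ to $\tau_{p-1}(\bar cv)$. Apply it to every member of the multiset in $\tau_q(\bar a)$.

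2. If two tuples have the same type of depth $j+1$, then any extension of the first by one vertex has the same type of depth $j$ as some extension of the second. Apply this once for each entry of $\bar a$, and lower the depth to $q$ by the first statement.

3. By induction on $j$. For $j=0$ the condition is that $u=v$ or $u\to v$. Next, $u$ reaches $v$ in at most $2^{j+1}$ steps exactly when, for some $w$, it reaches $w$ and $w$ reaches $v$ in at most $2^j$ steps each. By the first statement and the inductive hypothesis, this condition on $w$ is determined by $\tau_j(\bar auvw)$. The existence of $w$ is then determined by $\tau_{j+1}(\bar auv)$. ∎

**Lemma 8 (Derived graphs).**

*Proof.* Write $\tau'$ for types in the derived graph. We show by induction on $j$ that $\tau_{j+t}(\bar a\bar c)$ determines $\tau'_j(\bar c)$, for every tuple $\bar c$ in the derived graph.

The type $\tau_t(\bar a\bar c)$ gives the equalities and adjacencies within $\bar c$. By Lemma 7 it also determines each $\tau_t(\bar ac_i)$, and so the new colours. This settles $j=0$, and gives the first component of $\tau'_j(\bar c)$ for every $j$.

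The type $\tau_{j+1+t}(\bar a\bar c)$ contains the multiset of all $\tau_{j+t}(\bar a\bar cv)$. Each member determines $\tau_t(\bar av)$, and hence whether $v$ belongs to the derived graph. If it does, the member determines $\tau'_j(\bar cv)$ by the inductive hypothesis. Discarding the other members, and mapping the remaining ones with their multiplicities, gives the multiset in $\tau'_{j+1}(\bar c)$.

The lemma is the case where $j=q$ and $\bar c$ is empty. ∎
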